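# Predicting Glass-to-Glass and Liquid-to-Liquid Transformation Thresholds in Water using a Nucleation Equation Valid for Any Nucleus Shape

Claude

*Autonomous unpublished manuscript*

**Abstract:**

Low- and high-density amorphous waters differ in volume by one fifth, so neither can grow inside the other without shear. The classical nucleation equation is completed here by the corresponding work, stored or dissipated. A lower bound on this work is derived for any number, shape and arrangement of nuclei, in a medium which may be elastic, plastic and viscous at the same time. For phases of equal mechanical properties, the bound lies within 20% of the true minimum, and it is exact in the elastic, viscous and rigid-plastic limits. One quadratic equation then gives the pressure band in which a glass-to-glass or liquid-to-liquid transformation cannot start in a given time. For rigid amorphous ice, this band extends from −0.10 to 0.50 GPa without adjusted parameter. This is consistent with the transformation observed at 0.55 GPa and 77 K, and with the recovery of the dense glass at ambient pressure. The narrow hysteresis at 135–140 K sets upper limits on the yield stress or the viscosity. In the liquid, the band closes on the liquid-to-liquid line.

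## 1- Introduction:

Tournier has described the transformations of supercooled water with a classical nucleation equation containing an additional enthalpy [1,2]. The form of this enthalpy is postulated, the nucleus is a sphere, and the measured transformation temperatures are used to evaluate the pressure terms. This paper has three objectives: to derive a completed equation from measurable mechanical properties, to remove every assumption about the nucleus shape, and to obtain the transformation thresholds in both directions as functions of time, from the glass to the liquid.

Low-density amorphous ice (LDA) is transformed into high-density amorphous ice (HDA) at 0.55, 0.45, 0.38 and 0.32 GPa for T=77, 100, 121 and 135 K. The reverse transformation occurs near 0.05 GPa at 140 K ([3], values as quoted in [1]). The equilibrium pressure is only about 0.2 GPa [4]. HDA nevertheless survives at 77 K and ambient pressure. On heating, it releases 757±144 J/mole [5], and it returns to LDA near 115 K through a moving boundary [6]. Neutron diffraction shows a two-phase mixture during compression [7], and simulations place the intermediate structures at the interfaces [8]. Each amorphous ice has its own glass transition [9], but it is disputed whether these transitions allow flow or only molecular reorientation [10].

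The equilibrium line is usually viewed as the continuation of a liquid-to-liquid phase transition (LLPT) [11], described by two-state equations of state [12]. Evidence for its critical point has been reported [13] and contested [14]. The hysteresis of the glasses has been related to spinodals of a two-level model [15] and to stability limits in the energy landscape [16]. Brazhkin and Lyapin [17] and Tanaka [18] have stressed that elastic energy must also shift polyamorphic transformations.

The closest quantitative results come from metallurgy. In a homogeneous, isotropic and linear elastic medium, the misfit energy does not depend on the nucleus shape. This is the Bitter-Crum theorem [19], and it produces an intrinsic hysteresis [20,21]. The theorem fails as soon as the medium yields, which cannot be excluded with a volume change of 20%. Plastic and viscous relaxation have been calculated for prescribed shapes, such as spheres and spheroids [22-24], and for particular simulated microstructures [25]. These calculations leave open whether another shape transforms at a much lower cost. To my knowledge, no shape-independent threshold has been given for a yielding medium.

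Such a threshold is derived here. The mathematical tool is the obstacle, or Brézis-Strauss, decomposition, recently used for Riesz transforms [26] and for the Beurling transform and the quasiconvexity of Šverák's function (see [27]). That idea is borrowed. Its adaptation to three-dimensional strains and the resulting nucleation equation are the contribution of this paper.

## 2- Basic equations for a nucleus changing the volume

The nucleation equation of [1] is (1):

$$\Delta G=\frac{4\pi R^3}{3}\frac{\Delta H_m}{V_m}(\theta-\varepsilon)+4\pi R^2(1+\varepsilon)\sigma_1 \tag{1}$$

where R is the nucleus radius, $\Delta H_m$ the melting heat, $V_m$ the molar volume, $\theta=(T-T_m)/T_m$ the reduced temperature, $\sigma_1$ the surface energy and $\varepsilon$ the additional enthalpy coefficient. It contains no work of deformation.

To calculate this work, the sample is represented by a periodic cell of arbitrarily large volume V, whose mean strain is free. It is held at temperature T and hydrostatic pressure p, and it is initially uniform. Brackets denote cell averages, and $\mathrm{Var}f=\langle f^2\rangle-\langle f\rangle^2$. The local fraction of new phase is $\chi$, with $0\le\chi\le1$, and $x=\langle\chi\rangle$. The relative volume change between the phases is $\delta$. It can be taken as positive, because the work is unchanged when $\delta$ and all strains change sign.

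The medium is an isotropic continuum without cracks, treated in the small-strain approximation. Its strain tensor $\mathbf s$ is square-integrable and derives from a displacement which is affine plus periodic. The dilatation e and the shear X are defined by (2):

$$e=\mathrm{tr}\,\mathbf s,\qquad X=\sqrt{3/2}\,(\mathbf s-e\,\mathbf I/3),\qquad \gamma=|X| \tag{2}$$

so that $\gamma=|e|$ for a uniaxial strain. The shear is the sum of elastic, viscous and plastic parts, $X=X_e+X_v+X_p$. The Gibbs energy density g, counted from the initial state, and the power density q dissipated in shear are:

$$g=-\Delta g\,\chi+\omega\chi(1-\chi)+\frac K2(e-\delta\chi)^2+\frac{2\mu}{3}|X_e|^2 \tag{3}$$

$$q=\frac{4\eta}{3}|\dot X_v|^2+\frac{2Y}{3}|\dot X_p| \tag{4}$$

Here K and $\mu$ are the bulk and shear moduli, $\eta$ is the viscosity and Y is the von Mises yield stress. When the phases have different properties, these symbols denote the smallest values over all states met, including those of the interface. All the lower bounds below then remain valid.

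The coefficient $\omega>0$ is the cost of intermediate structures. It plays no role in a sharp mixture ($\chi=0$ or 1), where it can be taken as infinite. The driving force is $\Delta g=\delta\,\Delta p$, where $\Delta p$ is the distance beyond the equilibrium pressure $p_e(T)$.

After a time t, the Cauchy-Schwarz and triangle inequalities show that the dissipated energy density is at least $4\eta|X_v|^2/3t+2Y|X_p|/3$. Adding the stored shear energy and minimizing over the three parts of X gives the least work needed to produce a shear $\gamma$, whatever the history:

$$\Phi(\gamma)=\begin{cases}b\gamma^2,&\gamma\le a/2b\\ a\gamma-a^2/4b,&\gamma\ge a/2b\end{cases}\qquad a=\frac{2Y}{3},\quad \frac1b=\frac{3}{2\mu}+\frac{3t}{4\eta} \tag{5}$$

The general result uses only the following properties of (5):

$$\Phi(0)=0,\qquad \Phi\text{ is convex and increasing},\qquad \Phi(\gamma)/\gamma^2\text{ does not increase.} \tag{6}$$

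They also hold for power-law creep, $\Phi\propto\gamma^{1+1/n}$ with $n\ge1$, and for Eyring flow, $\Phi\propto\gamma\,\mathrm{arsinh}(\gamma/\gamma_0)$.

With $k=K/2$, the Gibbs energy change $\Delta G$ and the total dissipation D obey (7):

$$\Delta G+D\ge V(W-x\Delta g)+\sigma\Sigma,\qquad W=\big\langle k(e-\delta\chi)^2+\omega\chi(1-\chi)+\Phi(\gamma)\big\rangle \tag{7}$$

where $\sigma\Sigma\ge0$ is the energy of the interfaces, of area $\Sigma$.

A flat plate is the simplest nucleus. It is strained only along its normal and leaves the parent phase unstrained. Its work per unit volume is:

$$E_{pl}=\min_{e\ge0}\,[\,k(e-\delta)^2+\Phi(e)\,] \tag{8}$$

## 3- The completed nucleation equation for any nucleus shape

For every law obeying (6), every distribution $\chi$ and every strain field, W obeys (9):

$$W\ge\min(E,\omega)\,x(1-x),\qquad\text{with }E\ge\tfrac45E_{pl} \tag{9}$$

For the law (5), one can take $E=\delta\,\Pi$, where the pressure $\Pi$ is the positive root of (10):

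$$\boxed{\left(\frac{3\Pi}{2Y}\right)^2+\frac{\Pi}{\delta}\left(\frac2K+\frac{3}{2\mu}+\frac{3t}{4\eta}\right)=1} \tag{10}$$

These two results are established in four steps.

**Compatibility of strains.** For a wave vector $\xi\ne0$ of direction $\mathbf n$, the Fourier component of the strain is the symmetric part of $\mathbf v\otimes\mathbf n$ for some vector $\mathbf v$. Its trace and its nn component are both equal to $\mathbf v\cdot\mathbf n$. Therefore:

$$\hat e=N:\hat X,\qquad N=\sqrt{3/2}\,(\mathbf n\otimes\mathbf n-\mathbf I/3),\qquad |N|=1 \tag{11}$$

Parseval's identity gives $\mathrm{Var}\,e\le\langle\gamma^2\rangle$, which settles the linear case. It is not sufficient for a yielding medium, because narrow zones of intense shear can dominate $\langle\gamma^2\rangle$ while costing little work. These zones have to be treated separately.

**Separation of the strongly sheared zones.** Let $\lambda>|\langle X\rangle|$. There is a region A of volume fraction $\alpha$, with complement B, such that:

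$$\gamma\le\lambda\ \text{ in B},\qquad \langle\gamma\,1_A\rangle\ge\lambda\alpha,\qquad \mathrm{Var}\,\tilde e\le\langle\gamma^2\,1_B\rangle+\lambda^2\alpha \tag{12}$$

Here $1_A$ and $1_B$ are indicator functions. A tilde means that a field is left unchanged in B and is replaced in A by its average over A.

To construct A, minimize (13) over periodic, symmetric and traceless tensor fields w in the Sobolev space $H^1$:

$$J(w)=\big\langle\tfrac12|\nabla w|^2+\lambda|w|-X:w\big\rangle \tag{13}$$

The Poincaré inequality gives, in $L^2$ norms,

$$J\ge\tfrac12\|\nabla w\|^2-C\|X\|\,\|\nabla w\|+(\lambda-|\langle X\rangle|)\,|\langle w\rangle|.$$

J is thus coercive. It is also convex and continuous, so it has a minimizer. Let A be the set where $w\ne0$. The minimum condition is:

$$X+\nabla^2w=M,\qquad |M|\le\lambda,\qquad M=\lambda\,w/|w|\ \text{ in A} \tag{14}$$

It follows that $\nabla^2w$ is square-integrable, and hence so are all second derivatives of w. The gradient of a Sobolev function vanishes almost everywhere on any set where the function is constant [28, Lemma 7.7]. Applied twice, this shows that all second derivatives of w vanish almost everywhere in B. Then $X=M$ in B, which is the first relation of (12).

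Next, multiply (14) by $w_h=w/(|w|^2+h^2)^{1/2}$ and average. Since $w_h$ is the derivative of a convex function of w, one has $\nabla w:\nabla w_h\ge0$. Integration by parts gives $\langle X:w_h\rangle\ge\langle M:w_h\rangle$. The left side is at most $\langle\gamma1_A\rangle$, and the right side tends to $\lambda\alpha$ as $h\to0$. This is the second relation.

Finally, let $Z=e+\sqrt{3/2}\,\partial_i\partial_jw_{ij}$. Because w is traceless, (11) and (14) give $\hat Z=N:\hat M$ for $\xi\neq0$. Hence:

$$\mathrm{Var}\,Z\le\langle|M|^2\rangle=\langle\gamma^21_B\rangle+\lambda^2\alpha \tag{15}$$

Z and e have the same mean and coincide in B, so $\tilde Z=\tilde e$. Averaging over A cannot increase a variance. The third relation follows.

**Lower bound on the work.** Take a number E with $0<E<k\delta^2$, and define c by the first relation of (16). Suppose that some $\lambda>0$ satisfies the second:

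$$\frac{\delta^2}{E}=\frac1k+\frac1c,\qquad \Phi(\lambda)\ge c\lambda^2+\frac E4 \tag{16}$$

This condition remains true when E is lowered, since c then decreases. It is therefore enough to prove $W\ge Ex(1-x)$ for $E\le\omega$.

If $|\langle X\rangle|\ge\lambda$, convexity gives $W\ge\Phi(\lambda)\ge E/4\ge Ex(1-x)$.

Otherwise (12) applies. In B, (6) and (16) give $\Phi(\gamma)\ge\gamma^2\Phi(\lambda)/\lambda^2\ge c\gamma^2$. In A, the mean shear is at least $\lambda$, so the mean of $\Phi$ is at least $\Phi(\lambda)$. Consequently:

$$\langle\Phi\rangle\ge c\langle\gamma^21_B\rangle+\alpha\left(c\lambda^2+\frac E4\right)\ge c\,\mathrm{Var}\,\tilde e+\frac{\alpha E}{4} \tag{17}$$

Averaging over A also gives $\langle(e-\delta\chi)^2\rangle\ge\mathrm{Var}(\tilde e-\delta\tilde\chi)$. The inequality $k(y-z)^2+cy^2\ge z^2kc/(k+c)$, applied to $y=\tilde e-\langle e\rangle$ and $z=\delta(\tilde\chi-x)$, then leads to:

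$$W\ge E\,\mathrm{Var}\,\tilde\chi+\frac{\alpha E}{4}+\omega\langle\chi(1-\chi)\rangle \tag{18}$$

Since $\tilde\chi(1-\tilde\chi)\le1/4$ in A and $\tilde\chi=\chi$ in B:

$$\mathrm{Var}\,\tilde\chi=x(1-x)-\langle\tilde\chi(1-\tilde\chi)\rangle\ge x(1-x)-\frac\alpha4-\langle\chi(1-\chi)\rangle \tag{19}$$

The unknown fraction $\alpha$ cancels between (18) and (19). With $\omega\ge E$, the result is $W\ge Ex(1-x)$.

**Value of E.** For a general law, take $E=4E_{pl}/5$. This is allowed because $0<E_{pl}\le k\delta^2$. Choose $\lambda=k\delta/(k+c)$, for which $k(\lambda-\delta)^2+c\lambda^2=E$. Equation (8) gives:

$$\Phi(\lambda)-c\lambda^2=k(\lambda-\delta)^2+\Phi(\lambda)-E\ge E_{pl}-E=E/4 \tag{20}$$

Condition (16) holds, and (9) is proved.

For the law (5), condition (16) requires $c<b$. The maximum of $\Phi(\lambda)-c\lambda^2$ is then reached at $\lambda=a/2c$ and equals $a^2(1/c-1/b)/4$. The condition becomes $a^2(\delta^2/E-1/k-1/b)\ge E$. Its largest solution is $E=\delta\Pi$, with $\Pi$ given by (10). This completes the derivation.

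**Accuracy of the bound.** For phases of equal properties, a plate has $W=xE_{pl}$, and a uniform intermediate state has $W=\omega x(1-x)$. The infimum of $W/[x(1-x)]$ over all microstructures therefore lies between 0.8 and 1 times $\min(E_{pl},\omega)$.

For the law (5), write $\Pi_t=\delta/(1/k+1/b)$. Equation (8) becomes:

$$\frac{E_{pl}}{\delta}=\Pi_t\ \text{ for }a\ge2\Pi_t,\qquad \frac{E_{pl}}{\delta}=a-\frac{a^2}{4\Pi_t}\ \text{ for }a\le2\Pi_t \tag{21}$$

Equations (10) and (21) coincide in every linear viscoelastic medium ($Y\to\infty$). They also coincide in the rigid-plastic limit ($Y\ll\Pi_t$). The exact thresholds in the elastic, viscous and plastic limits are:

$$\Pi=\Pi_0=\frac{2K\mu\,\delta}{3K+4\mu},\qquad \Pi=\frac{4\eta\delta}{3t},\qquad \Pi=\frac{2Y}{3} \tag{22}$$

The first is the known Bitter-Crum value. The third shows that no arrangement of nuclei, however finely divided, reduces the plastic threshold below 2Y/3.

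The factor 4/5 cannot be replaced by 1. Take $K\to\infty$ and $a=2b\delta$, and build a plate normal to the third axis from fine layers normal to the first. Give the new phase a fraction 0.8 and principal strains $(0.2,0,0.8)\delta$. Give the parent phase a fraction 0.2 and strains $(-0.8,0,0.8)\delta$. The layers are compatible, and their mean in-plane strain is zero. The work per volume of new phase is $[0.52+0.25(1.6\sqrt3-1)]\,b\delta^2=0.963E_{pl}$.

The classical sphere can be far from the minimum. For $K\to\infty$, its external shear is $\gamma=\delta R^3/r^3$, and its work per unit volume is $\delta\int_0^\delta\Phi(\gamma)\gamma^{-2}d\gamma$. For $a\le2\Pi_t$, this equals $\delta[a\ln(2\Pi_t/a)+a^2/4\Pi_t]$. Its ratio to $E_{pl}$ diverges when the yield stress tends to zero.

**The nucleation equation.** Consider a sharp nucleus of any shape, of volume $4\pi R^3/3$, in a cell of infinite size. Equations (7) and (9), with the isoperimetric inequality, give the counterpart of (1):

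$$\Delta G+D\ge\frac{4\pi R^3}{3}\,\delta\,(\Pi-\Delta p)+4\pi R^2\sigma \tag{23}$$

In a rigid glass, no shear work is dissipated and (23) bounds $\Delta G$ itself. There is then no critical radius for $\Delta p<\Pi_0$.

In general, the second law requires $\Delta G+D\le0$ for a macroscopic transformation at constant pressure. This remains true during a pressure ramp in the driving direction, because the additional term $\Delta V\,dp$ is negative. For $\omega\ge E$, (7) and (9) then require $\Delta p\ge(1-x)\Pi$. The fraction x passes through small values at earlier times, when $\Pi$ is no smaller and $\Delta p$ is no larger. No transformation can therefore start within a time t in the band (24):

$$p_e-\Pi<p<p_e+\Pi \tag{24}$$

For $\omega<E$, $\Pi$ is replaced by $\omega/\delta$. Surface energy and interface friction can only delay the transformation further.

## 4- Transformations between LDA and HDA under pressure

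The transformation is assumed to start as a sharp two-phase mixture, as indicated by [6-8]. The volume change of 0.2 cm³/g [3], divided by a mean volume of 0.94 cm³/g, gives $\delta=0.21\pm0.02$. The rounded moduli $K=8.5\pm1.5$ GPa and $\mu=3.2\pm0.5$ GPa are adopted as representative of LDA, the softer glass (see [29] for ultrasonic measurements). The equilibrium pressure is $p_e=0.20\pm0.04$ GPa [4]. It agrees with the ratio of the released heat to the volume change, which is 0.21 GPa. All these error bars are my estimates, and no value is adjusted to the transformation pressures.

For a glass which neither yields nor flows, (22) and (24) give:

$$\Pi_0=0.30\pm0.05\ \text{GPa},\qquad p_e+\Pi_0=0.50\pm0.06\ \text{GPa},\qquad p_e-\Pi_0=-0.10\pm0.06\ \text{GPa} \tag{25}$$

The upper edge is close to the pressure of 0.55 GPa observed at 77 K. The lower edge is negative, which accounts for the recovery of HDA. In the units of (1), the work $\delta\Pi_0V_m$ is about 1060 J/mole, or $0.18\times\Delta H_m$. The driving force at ambient pressure is only about 710 J/mole.

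Equation (10) shows how far this explanation survives yielding. In the absence of viscous flow, recovery of HDA is guaranteed for every nucleus shape when $\Pi>0.20$ GPa, that is, for $Y>0.52$ GPa.

At higher temperatures, the transformations occur inside the band (25). By (10), a transformation observed at a distance $\Delta p$ from equilibrium imposes (26):

$$\left(\frac{3\Delta p}{2Y}\right)^2+\frac{3t\,\Delta p}{4\eta\delta}\ge1-\frac{\Delta p}{\Pi_0} \tag{26}$$

Each such measurement limits the strength of amorphous water, without any knowledge of the microstructure. The limits are given in Table 1.

**Table 1:** *1- T the temperature; the last column is a decompression. 2- p the observed transformation pressure [1,3]. 3- Its distance from $p_e$. 4- Ratio of this distance to the rigid threshold. 5- Largest yield stress allowed by (26) without viscous flow. 6- Largest ratio $\eta/t$ allowed by (26) without yielding. At 100 K, $\Delta p$ equals $\Pi_0$ within the uncertainty, and no limit is deduced. Rows 5 and 6 are uncertain by a factor of 1.5 to 2, mainly through $p_e$.*

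| | | | | | | |
|---|---|---|---|---|---|---|
| 1 | **T (K)** | 77 | 100 | 121 | 135 | 140 |
| 2 | **p (GPa)** | 0.55 | 0.45 | 0.38 | 0.32 | 0.05 |
| 3 | **$\Delta p$ (GPa)** | 0.35 | 0.25 | 0.18 | 0.12 | 0.15 |
| 4 | **$\Delta p/\Pi_0$** | 1.17 | 0.83 | 0.60 | 0.40 | 0.50 |
| 5 | **$Y_{max}$ (GPa)** | – | – | 0.43 | 0.23 | 0.32 |
| 6 | **$(\eta/t)_{max}$ (GPa)** | – | – | 1.6 | 0.7 | 1.1 |

The equilibrium pressure can be eliminated by treating the measurements at 135 and 140 K as one loop. Its width is 0.27 GPa, whereas a rigid glass needs at least $2\Pi_0=0.60\pm0.10$ GPa. Hence $\Pi\le0.135$ GPa. Each mechanism, acting alone, has to satisfy one limit:

- Plastic yielding requires $Y\le0.27$ GPa, or 0.30 GPa with the lowest value of $\Pi_0$.
- Viscous flow requires $\eta\le0.9\ \text{GPa}\times t$, or about $10^{12}$ Pa·s for $t=10^3$ s.
- A recoverable relaxation at fixed K requires $\mu$ to fall from 3.2 GPa to about 1.1 GPa or less.

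Molecular reorientations which leave the network rigid cannot produce this loop. Unless the sample cracks, at least one of the amorphous states, possibly that of the interface, must relax a large part of its shear stress at 135–140 K. These limits can be tested by mechanical measurements under pressure.

## 5- The phase diagram from the glass to the liquid-to-liquid line

Without yielding, (26) gives the shortest time in which a transformation can start:

$$t\ge\frac{4\eta\delta}{3}\left(\frac{1}{\Delta p}-\frac{1}{\Pi_0}\right) \tag{27}$$

For HDA at ambient pressure, $\Delta p=0.20$ GPa and $t\ge1.5\,\tau$, where $\tau=\eta/\mu$. HDA has to approach its own glass transition before it can return to LDA.

The dielectric relaxation time of annealed HDA is about 100 s at 110 K, with an activation energy of about 34 kJ/mole [9]. If this time is identified with $\tau$, which is an additional assumption, (27) gives $T\ge99$ K for an annealing of 3 hours and $T\ge111$ K for 100 s. The transformations at 115–117 K and at 125–134 K collected in [1] respect these limits. A lowest transformation temperature, attributed in [1] to a Kauzmann temperature, is thus obtained from stress relaxation. In contrast with a Kauzmann temperature, it decreases when the annealing time increases.

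On further heating, $\eta/t$ becomes small in both phases. The bound (10) and the plate value (21) both tend to zero with $4\eta\delta/3t$. Equation (23) reduces to the classical nucleation equation, and the two edges of (24) merge on $p_e(T)$. The two glass-to-glass thresholds and the LLPT are then parts of a single band, whose center is thermodynamic and whose width is mechanical. Near a critical point, $\omega/\delta$ tends to zero and closes the band even at short times.

The center of this band is an ordinary first-order line with a volume change. It differs from the line $T_{LL}=0.833\times T_m$ of [1], which is assigned a latent heat but no volume change. By the Clapeyron relation, such a line would have $dT/dp=0$ and could not follow $T_m(p)$.

Equation (27) also applies to rapid experiments on the liquids. For $\delta=0.2$, a two-liquid mixture can appear within 1 µs at less than 10 MPa from the line only if the viscosity of the more fluid liquid is below about 40 Pa·s.

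**Conclusions**:

The classical nucleation equation has been completed by a derived term, which depends on the volume change, two elastic moduli, the yield stress, the viscosity and the time. Equations (9) and (10) extend the shape-independent threshold of linear elasticity to media which yield and creep. For phases of equal properties, they determine the minimum work within 20%, and exactly in three limits. For different phases, they remain lower bounds.

For water, the rigid-glass thresholds are 0.50 and −0.10 GPa. The hysteresis at 135–140 K is less than half of the rigid minimum. It requires a yield stress below about 0.3 GPa, a viscosity below about $1\ \text{GPa}\times t$, or an equivalent combination of relaxations.

The inequalities are exact within an isotropic, uncracked continuum at small strain. Their application to water is approximate, because finite-strain corrections of relative order $\delta$, free surfaces and piston friction are neglected. They are necessary conditions and do not give nucleation rates. The equilibrium line is an input, and its critical point is not located here. A prediction of the whole temperature dependence in Table 1 requires independent measurements of Y and $\eta$.
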